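# Lower Bounds on the Fluctuations of the Charging Spectrum of a Two-Dimensional Coulomb Glass Island

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds are proved for the relative fluctuations $\delta$ of the inverse capacitance of an arbitrarily large classical $M\times M$ island, with exact many-electron ground states. For an array of grains with random offset charges, the mean inverse capacitance is exactly metallic. Its mean absolute deviation is at least $1/8C_\perp$, where $C_\perp$ is the capacitance between the halves of the island, and the constant is optimal. This gives $\delta\ge(0.9-o(1))/\ln M$. For the Efros model with an arbitrarily weak random donor potential, $\delta\ge c/\ln M$ along the charging spectrum of a single sample. Any power-law decay of $\delta$ is thus excluded. Whether $\delta$ has a nonzero limit is left open.

PACS numbers: 71.55.Jv, 73.23.Hk

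Each electron brought to a large conductor raises its potential by the same step, fixed by the capacitance $C$. In a small island the step depends on the number $N$ of electrons already present. It is measured by the spacing of Coulomb blockade peaks, which is proportional to

$$\Delta_N=E_{N+1}-2E_N+E_{N-1},\tag{1}$$

where $E_N$ is the ground state energy. We denote by $\delta$ the ratio of the standard deviation of $\Delta_N$ to its mean. In a two-dimensional metallic dot, theory gives $\delta$ inversely proportional to the size, while experiment found much larger values [1,2].

Koulakov, Pikus and Shklovskii [3] proposed that in the opposite, classical limit $\delta$ does not depend on the size. They simulated the Efros model [4] on $M\times M$ squares with $M\le8$ and obtained $\delta=0.32$. From the one-electron density of states and an assumption of Poisson statistics, they also deduced a Gaussian tail for the distribution of $\Delta_N$. Lee, Jeon and Choi [5] later found, for the same sizes, that $\delta$ is independent of $M$ only at one disorder strength, and that it decreases with $M$ when the disorder is stronger. The distribution is known exactly for uncoupled grains [6], but we know of no bound for a large island with the Coulomb interaction. One-electron arguments cannot supply one. An added electron may rearrange the whole island and spread its charge almost as in a metal. Rearrangements can even make $\Delta_N$ negative, as shown for six sites in a plane in Ref. [7].

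In this paper we prove lower bounds on $\delta$ that allow for all rearrangements. They fall short of the proposal of Ref. [3] by a factor $\ln M$. On the other hand, they hold for arbitrarily large islands and need neither strong disorder nor any assumption about the added charge.

The island is the square $\Lambda=\{1,\dots,M\}^2$ with $M$ even, and $e=1$. The interaction is $K(x)=1/|x|$ for $x\ne0$, and $K(0)=U>2$ is fixed. We write $(f,g)=\sum_if_ig_i$, and $K^{-1}$ for the inverse of the matrix $K$ restricted to $\Lambda$. The metallic capacitance and the metallic distribution of a unit charge are

$$C=(1,K^{-1}1),\qquad \sigma=K^{-1}1/C .\tag{2}$$

The letters $A$ and $c$ stand for positive constants that do not depend on $M$ and may change from line to line.

We treat two standard models. The first is an array of grains with random offset charges [8]:

$$H=\tfrac12\big(n-q,K(n-q)\big),\qquad n_i\in\mathbb Z .\tag{3}$$

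All $q_i$ but one are independent and uniform in $[0,1]$. The last one makes the island neutral with $N$ electrons, and we write $\Delta=\Delta_N$. Let $\theta_i=\pm\frac12$ on the right and left halves of the island. Then $C_\perp=(\theta,K^{-1}\theta)$ is the capacitance between the halves. We show that for every $M$

$$\langle\Delta\rangle=\frac1C,\qquad \Big\langle\Big|\Delta-\frac1C\Big|\Big\rangle\ge\frac1{8C_\perp}.\tag{4}$$

For large $M$ this gives

$$\delta\ge\frac{C}{8C_\perp}\ge\frac{0.9-o(1)}{\ln M}.\tag{5}$$

We also show that, up to a logarithm in the exponent, the tail is no lighter than the Gaussian one predicted in Ref. [3]:

$${\rm Prob}(C\Delta\ge1+z)\ge\exp[-Az^2\ln(M/z)],\qquad1\le z\le cM .\tag{6}$$

The second model is that of Ref. [3] with one extra term, the potential $\zeta$ of a layer of donors with fluctuating density:

$$H=(\phi+\zeta,n)+\tfrac12(r,Kr),\qquad r=n-\tfrac12,\quad n_i\in\{0,1\},\tag{7}$$

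$$\zeta_i=s\sum_{y\in\mathbb Z^2}\xi_y\,[D(i-y)-D(y)],\qquad D(x)=(x^2+1)^{-1/2}.\tag{8}$$

The $\xi_y$ are independent standard Gaussian variables and $0<s\le1$. The variance of $\zeta_i$ is at most $Aw^2$, where $w=s\sqrt{\ln M}$. The site energies $\phi_i$ are arbitrary numbers with $|\phi_i|\le W$, and averages are taken over $\xi$ only. Here $U$ merely adds a constant to $H$, and we choose $U=11$.

Let $N_0=M^2/2$ and $\ell=\lfloor\frac14C\ln M\rfloor$. In a given sample, let $\bar\Delta$ and $S$ be the mean and the standard deviation of the spacings $\Delta_N$ with $|N-N_0|<\ell$. We show that for $M\ge M_0$

$$\big\langle|C\bar\Delta-1|\big\rangle\le A\,\frac{1+w}{\ln M},\qquad \delta\equiv\frac{\langle S\rangle}{\langle\bar\Delta\rangle}\ge\frac{c}{\ln M}\,\frac{w}{1+w},\tag{9}$$

where $A$, $c$ and $M_0$ depend only on $W$. Any fixed $w>0$ therefore gives $\delta\ge c/\ln M$, although the donor fluctuations $s$ then vanish as $M\to\infty$.

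The origin of these bounds is simple. A metal shares an added electron equally between its halves. A classical island cannot, because each half receives an integer charge. Suppose we weaken the interaction for this imbalance only. The mean of $\Delta$ does not change. But every sample of the weakened model can be converted into a sample of the original one with a larger $\Delta$, and the samples so obtained have a finite total probability. Hence $\Delta$ must fluctuate. Changes of measure have been used to bound fluctuations in other disordered systems [9]. The one used here depends on the ground state.

Let us first collect some electrostatics. Hats denote lattice Fourier transforms, and $\int_k$ is the average over the Brillouin zone. Spreading each charge over a sphere of radius $\frac12$ [10] shows that $K\ge U-2$ as a quadratic form. Poisson summation gives $\hat D(k)=\sum_{k'}2\pi e^{-|k'|}/|k'|$, where $k'$ runs over $k+2\pi\mathbb Z^2$. Since $K-D$ is summable,

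$$\hat K=2\pi/|k|+O(1),\qquad \hat K,\ \hat D\ge c/|k| .\tag{10}$$

The minimum of $(r,Kr)$ at unit total charge is $1/C$. Trial charges sampled from continuous densities bound it from above. The capacitance of a thin slab enclosing the spheres bounds it from below. So $C/M$ tends to the capacitance of a unit square plate, $0.3668$ [11]. Finally, $(f,K^{-1}f)$ is the maximum of $2(r,f)-(r,Kr)$ over charges on $\Lambda$. Allowing charges outside $\Lambda$ gives

$$(f,K^{-1}f)\le\int_k|\hat f|^2/\hat K\tag{11}$$

for any finitely supported extension of $f$ to the plane.

We now prove Eq. (4). The energy $E_N(q)$ is periodic under neutral integer shifts of $q$, and $q$ is uniform over a period in the plane $\sum q_i=N$. If $r$ has charge $\pm1$, then $(r,Kr)=1/C+(r\mp\sigma,K(r\mp\sigma))$. With $e_1$ a unit charge on a fixed site, it follows that

$$E_{N\pm1}(q)=\frac1{2C}+E_N\big(q\pm(\sigma-e_1)\big).$$

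The shift preserves the distribution of $q$ modulo periods, so $\langle\Delta\rangle=1/C$. This is a form of the statistical tilt symmetry [12], and it holds for any positive definite $K$.

Changing the occupation numbers by an integer vector $v$ costs

$$\mathcal E(v;r)=(v,Kr)+\tfrac12(v,Kv),\qquad r=n-q .$$

The ground state charge $r$ is uniformly distributed in the Voronoi cell $\mathcal V$. This is the set of neutral $r$ with $\mathcal E(v;r)\ge0$ for all neutral integer $v$. Its volume is that of a period and does not depend on $K$. On this cell

$$\Delta(r)=\min_{\sum v=1}\mathcal E(v;r)+\min_{\sum v=-1}\mathcal E(v;r).\tag{12}$$

Take a symmetric matrix $L\ge0$ such that $L\sigma=0$ and $K'=K-L$ is positive definite. Primes will refer to the model with interaction $K'$. It has the same $\sigma$ and $C$, so $\langle\Delta'\rangle=1/C$. Suppose that $(v,Lv)\ge g$ for all integer $v$ of charge $\pm1$.

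For $r'\in\mathcal V'$ put $r=(1-K^{-1}L)r'$. This vector is neutral, because $(1,K^{-1}Lr')=C(\sigma,Lr')=0$. Also $Kr=K'r'$, so that

$$\mathcal E(v;r)=\mathcal E'(v;r')+\tfrac12(v,Lv).$$

Therefore $r\in\mathcal V$, an inclusion known in the theory of Voronoi polytopes [13], and $\Delta(r)\ge\Delta'(r')+g$. The map fixes $\sigma$, so its Jacobian in the neutral plane is $\det(1-K^{-1}L)$. For every nondecreasing function $F\ge0$ we obtain

$$\langle F(\Delta)\rangle\ge\det(1-K^{-1}L)\,\langle F(\Delta'+g)\rangle .\tag{13}$$

Choose $L=\lambda\theta\theta^T$ with $\lambda=1/2C_\perp$. Then $L\sigma=0$ by reflection symmetry, $L\le K/2$, and the determinant equals $\frac12$. If $v$ has charge $\pm1$, then $(\theta,v)$ is half an odd integer, so we may take $g=\lambda/4$. With $F(\Delta)=(\Delta-1/C)_+$, Eq. (13) gives

$$\langle|\Delta-1/C|\rangle=2\langle(\Delta-1/C)_+\rangle\ge\langle\Delta'+g-1/C\rangle=1/8C_\perp .$$

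This proves Eq. (4) for any positive definite $K$ that is symmetric under exchange of the halves. In this generality the constant is optimal. For two grains, $r=(x,-x)$ with $x$ uniform in $[-\frac12,\frac12]$, and $\Delta=U-2(U-K_{12})|x|$. The mean absolute deviation is then $(U-K_{12})/4=1/8C_\perp$.

To obtain Eq. (5), we extend $\theta$ as a product $f_1(x_1)f_2(x_2)$. The factor $f_1$ is the step multiplied by a cutoff smooth on the scale $M$. The factor $f_2$ is a similar cutoff with $\sum f_2^2\le(1+\eta)M$, where $\eta>0$ is arbitrary. In Eq. (11) we use $1/\hat K\le(|k_1|+|k_2|)/2\pi+Ak^2$. The last two terms contribute $O(M)$. In the first, $|\hat f_1|^2\simeq1/k_1^2$ for $1/M\ll|k_1|\ll1$, which yields

$$C_\perp\le(1+\eta)\frac{M\ln M}{2\pi^2}+O(M).$$

Eq. (5) follows, since $0.3668\,\pi^2/4>0.9$.

The logarithm is special to the Coulomb law. For an interaction $|x|^{-\alpha}$ with $1<\alpha<2$, and $U$ large enough that $\hat K\ge c|k|^{\alpha-2}$, the same integral gives $C_\perp\le AM^\alpha$. A uniform trial charge gives $C\ge cM^\alpha$. Then $\delta\ge c$ for all $M$.

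For Eqs. (6) and (9) we need many cuts instead of one. Following the idea of Ref. [14], we average over discs $B_y$ with center $y$ and radius $R\ge1$. Let $\Gamma(i-j)=|B_i\cap B_j|/\pi R^2$, so that $\Gamma(0)=1$ and

$$\|v\|_\Gamma^2\equiv(v,\Gamma v)=\frac1{\pi R^2}\int d^2y\,\Big(\sum_{i\in B_y}v_i\Big)^2 .\tag{14}$$

The square of an integer is at least its modulus. Hence $\|v\|_\Gamma\ge1$ for integer $v$ of charge $\pm1$. Poisson summation and the bound $|J_1(t)|\le\min(t,t^{-1/2})$ give

$$0\le\hat\Gamma(k)=\sum_{k'}\frac{4\pi J_1^2(R|k'|)}{k'^2}\le A\min\Big(R^2,\frac1{R|k|^3}\Big).\tag{15}$$

By Eq. (10), $\Gamma\le aRK$ with a constant $a$. In particular $\|\sigma\|_\Gamma^2\le aR/C$. Let $\Pi v=v-\sigma\sum_iv_i$. The triangle inequality now shows that

$$\|\Pi v\|_\Gamma^2\ge\tfrac14\quad\text{for integer }v\text{ of charge }\pm1,\ \text{ provided }R\le C/4a .\tag{16}$$

Let us derive Eq. (6). By Eq. (12), $\Delta$ is a concave function on a convex cell. Marginals of convex sets are log-concave [15], so $P(t)={\rm Prob}(\Delta\ge t)$ is log-concave. Jensen's inequality gives $-\ln P(\langle\Delta\rangle)\le\langle-\ln P(\Delta)\rangle\le1$. The same holds for $\Delta'$, so Eq. (13) implies

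$${\rm Prob}(\Delta\ge1/C+g)\ge e^{-1}\det(1-K^{-1}L).$$

Take $R=C/8az$ and $L=\Pi^T\Gamma\Pi/2aR$. Since $\Pi^TK\Pi\le K$, we have $L\le K/2$. The determinant is therefore at least $\exp(-2\,{\rm tr}\,K^{-1}L)$. By Eq. (16) we may take $g=z/C$. Next, $\Pi K^{-1}\Pi^T=K^{-1}-C\sigma\sigma^T\le K^{-1}$. Applying Eq. (11) to each disc that meets $\Lambda$ in Eq. (14), we find

$${\rm tr}\,K^{-1}L\le\frac{{\rm tr}\,K^{-1}\Gamma}{2aR}\le\frac{AM^2}{R}\int_k\frac{\hat\Gamma}{\hat K}\le\frac{AM^2}{R^2}\ln2R .$$

This proves Eq. (6).

We now turn to the Efros model, Eq. (7). It has no tilt symmetry, so we must first show that its ground state screens the potential. We use a lattice version of the complete maximum principle [16].

Let $r$ be any charges on $\Lambda$, and let $V=Kr$ on the whole lattice. Spread each charge over a sphere of radius $\frac14$, and call the resulting potential in space $\Phi$. At the sites, $\Phi(j)=V_j-7r_j$. We claim that

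$$\sup\Phi\le\max\{0,\ V_j:\ r_j>0\}.\tag{17}$$

Indeed, $\Phi$ vanishes at infinity and is subharmonic away from the positive spheres. A positive maximum $\Phi^*$ is therefore attained on a positive sphere, say the one around $j$. Let $\Psi$ be the potential of the other spheres. Then $\Phi^*-\Psi$ is nonnegative and harmonic within distance $\frac34$ of $j$, and it equals $4r_j$ at the point of maximum. Harnack's inequality gives $\Phi^*-\Psi(j)\le\frac83\cdot4r_j$. Hence $\Phi^*\le\Psi(j)+11r_j=V_j$, as claimed.

Eq. (17) has three consequences. First, its right side bounds $V_i$ at every site, because $V_i\le\Phi(i)$ when $r_i\le0$. Second, $\sigma\ge0$, because $\sigma_i<0$ would give $\Phi(i)>1/C$. Third, $\Phi(x)$ is a linear combination of the $V_j$, $j\in\Lambda$, with nonnegative coefficients whose sum is at most one.

Suppose that $r$ is neutral. Then $\Phi$ has zero mean on the sphere $|x|=2M$. For $|x|\ge4M$, the exterior Poisson formula bounds $|\Phi(x)|$ by $A(M/|x|)^2$ times the mean of $|\Phi|$ on that sphere. Combining this with the third consequence, Jensen's inequality and Eq. (10), we get

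$$Y^2\equiv\int_k\frac{|\hat r|^2}{k^2}\le A\sum_{x\in\mathbb Z^2}V_x^2\le AM^2\sum_{j\in\Lambda}\omega_jV_j^2 ,\tag{18}$$

where the weights $\omega_j\ge0$ sum to one and do not depend on $r$.

Consider now a ground state at fixed $N$ with arbitrary site energies $\psi_i$. Put $r=n-\frac12$, $V=Kr$ and $m=(N-N_0)/C=(\sigma,V)$, and assume $|m|\le\frac12\ln M$. Let $\mu$ be either the lowest value of $\psi+V$ on empty sites or the highest on occupied ones. Stability against one-electron hops gives $V_x\le\mu+U+|\psi_x|$ on occupied sites and $V_x\ge\mu-U-|\psi_x|$ on empty ones.

For a given $j$, introduce auxiliary charges $\tau_y=\gamma/(4\gamma+|y-j|)$ on $\Lambda$. For any prescribed $\kappa$, a large constant $\gamma$ ensures that for large $M$

$$(K\tau)_j\ge\ln M,\qquad(K\tau)_j-(K\tau)_x\ge\kappa\ln(1+|x-j|)-A,\quad x\in\Lambda .$$

To see this, put $t=|x-j|$. The charges farther than $2t$ from $j$ contribute a bounded amount to the difference. The nearer ones contribute a bounded amount to $(K\tau)_x$. They contribute at least $c\gamma\ln(1+t)-A$ to $(K\tau)_j$, with $c$ independent of $\gamma$, because $\Lambda$ contains a quadrant of radius $M/2$ with vertex $j$.

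Since $0<\tau\le\frac14$, the charges $r+\tau$ are positive only on occupied sites, and $-r+\tau$ only on empty ones. Applying the first consequence of Eq. (17) to both, we obtain

$$\min(\ln M,\ \mu-b_j)\le V_j\le\max(-\ln M,\ \mu+b_j),$$

$$b_j=A+\max_{x\in\Lambda}\big[|\psi_x|-\kappa\ln(1+|x-j|)\big].$$

The $\sigma$-average of $V$ equals $m$, so $V$ cannot lie everywhere above $m$ or everywhere below it. Therefore

$$|\mu-m|\le\max b,\qquad|V_j-m|\le2\max b .\tag{19}$$

Now let $\bar b=(\sigma,b)$. Averaging the lower bound on $V_j$ with $\sigma$ gives $\min(\ln M,\mu)\le m+\bar b$, and the upper bound is treated in the same way. Hence

$$|\mu-m|\le\bar b,\qquad|V_j-m|\le b_j+\bar b,\qquad\text{if }\bar b<\tfrac12\ln M .\tag{20}$$

Note that on $\Lambda$ the function $V-m$ is the potential of the neutral charge $\Pi r$, to which Eq. (18) applies.

The donor potential enters through

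$$Z_j=|\zeta_j|+\max_{x\in\Lambda}\big[|\zeta_x-\zeta_j|-\kappa\ln(1+|x-j|)\big].$$

By Eq. (8), the variance of $\zeta_x-\zeta_j$ is at most $A\ln(2+|x-j|)$. The bracket therefore exceeds $t>0$ with probability at most $2e^{-c\kappa t}(1+|x-j|)^{-c\kappa^2}$. We fix $\kappa$ so that this is summable over $x$. With $\beta=1+w$ we then have

$$\langle Z_j^2\rangle\le A\beta^2,\qquad\max_\Lambda|\zeta|\le\min_jZ_j+A\ln M .\tag{21}$$

The first part of Eq. (9) follows at once. For $\psi=\phi+\zeta$ we have $b_j\le A+Z_j$. Adding or removing one electron without rearrangement shows that $E_{N+1}-E_N$ lies between the highest occupied level $\mu$ for $N+1$ electrons and the lowest empty level $\mu$ for $N$ electrons, up to $U/2$. So it differs from $(N-N_0)/C$ by at most $A+\bar b$ when Eq. (20) applies, and by at most $A+\max b$ otherwise. The latter case has probability at most $A\beta^2/\ln^2M$, and $\langle(\max b)^2\rangle\le A\ln^2M$. The mean error is thus at most $A\beta$. The sum of the spacings telescopes, so $\langle|\bar\Delta-1/C|\rangle\le A\beta/\ell$.

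Let us prove the second part. Take $R=C/4a$ and define the weakened model by

$$H'=H-\tfrac12\lambda\|\Pi r\|_\Gamma^2,\qquad\lambda=\frac{\varepsilon s}{\beta M\sqrt{\ln M}},$$

where $\varepsilon$ is a small constant. None of the constants $A$ below depends on $\varepsilon$.

For $|N-N_0|\le\ell$, let $n'$ be the ground state of $H'$. Put $r_0=\Pi(n'-\frac12)$ and $h=\lambda\Gamma r_0$, a finitely supported function on $\mathbb Z^2$. Expanding the square gives

$$H(n)-(h,n)=H'(n)+\tfrac12\lambda\|\Pi(n-n')\|_\Gamma^2+\dots\tag{22}$$

The omitted terms are constant or linear in the number of electrons, and they do not affect the spacings. Thus $n'$ is also a ground state of the original model with site energies $\phi+\zeta-h$. Up to a constant, these are the site energies of the sample

$$\tilde\xi=\xi-\rho,\qquad\hat\rho=\hat h/s\hat D .$$

Ground states are unique with probability one. Hence, at fixed $N$, the samples $\tilde\xi$ that come from different $n'$ form disjoint sets, up to probability zero. On each set the map $\xi\mapsto\tilde\xi$ is a translation. The formula for a shifted Gaussian measure then gives, for any $F\ge0$, the analog of Eq. (13):

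$$\langle F(\xi)\rangle\ge\Big\langle F(\tilde\xi)\,\exp\big[(\xi,\rho)-\tfrac12(\rho,\rho)\big]\Big\rangle .\tag{23}$$

To control the exponent, write $(\xi,\rho)=(\lambda/s)(u,r_0)$. Here $u$ is a stationary Gaussian field, linear in $\xi$, with spectral density $\hat\Gamma^2/\hat D^2$. Let $\chi$ equal one on $\Lambda$ and fall linearly to zero over a distance $M$. Put $G^2=\sum_x|\nabla(\chi u)|^2$. By Eqs. (10) and (15),

$$\langle G^2\rangle\le AM^2\int_k(k^2+M^{-2})\,k^2\hat\Gamma^2\le A\ln M .$$

Call a sample good if $G^2\le A\ln M$ and $\sum_j(\sigma_j+\omega_j)Z_j^2\le A\beta^2$. For a suitable $A$, Markov's inequality shows that good samples have probability at least $\frac12$. This definition does not involve $N$.

Consider a good sample, and let $Y$ be the norm (18) of $r_0$. Eq. (15) gives $k^2\hat\Gamma\le A$. Therefore $\|r_0\|_\Gamma\le AY$ and $|h_x|\le\lambda\|r_0\|_\Gamma\le A\lambda Y$.

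We apply the screening bounds to $n'$, with $\psi=\phi+\zeta-h$. Eqs. (18), (19) and (21) give $Y\le AM(\ln M+\lambda Y)$. Since $\lambda M\le\varepsilon/\ln M$, it follows that $Y\le AM\ln M$. So $|h|\le1$ for small $\varepsilon$. But then $b_j\le A+Z_j$ and $\bar b\le A\beta<\frac12\ln M$ for large $M$. Eqs. (18) and (20) now improve the estimate to

$$Y\le A\beta M,\qquad\|r_0\|_\Gamma\le A\beta M\le\ell/8 ,\tag{24}$$

for all $|N-N_0|\le\ell$. It follows that

$$(\rho,\rho)\le A(\lambda Y/s)^2\le A\varepsilon^2,\qquad|(\xi,\rho)|=\frac\lambda s\,|(\chi u,r_0)|\le\frac{A\lambda}s\,GY\le A\varepsilon .$$

We fix $\varepsilon$ so that the exponential in Eq. (23) is at least $\frac12$ on good samples.

It remains to compare the spacings. Introduce the weights $p_N=(\ell-|N-N_0|)/\ell^2$ for $|N-N_0|<\ell$. They sum to one, and the weighted mean spacing is

$$\Delta_*=\sum_Np_N\Delta_N=\big(E_{N_0+\ell}-2E_{N_0}+E_{N_0-\ell}\big)/\ell^2 .$$

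Fix $N$ and a good sample. By Eq. (22), the ground state energies of $\tilde\xi$ equal those of $H'$ plus nonnegative increments, apart from the omitted terms. The increment vanishes at $N$. By Eq. (16), it is at least $\lambda/8$ at $N\pm1$. At $N_0\pm\ell$ it is at most $\frac12\lambda(\ell/4)^2$, as we see from Eq. (24) by using the ground states of $H'$ as trial states. Thus

$$\Delta_N(\tilde\xi)\ge\Delta'_N+\lambda/4,\qquad\Delta_*(\tilde\xi)\le\Delta'_*+\lambda/16 .$$

Eq. (23) with $F=(\Delta_N-\Delta_*)_+$ then gives

$$\langle(\Delta_N-\Delta_*)_+\rangle\ge\tfrac12\big\langle{\bf 1}_{\rm good}\,(\Delta'_N-\Delta'_*+\lambda/8)\big\rangle .$$

Multiply this by $p_N$ and sum over $N$. The primed terms cancel in every sample, leaving

$$\sum_Np_N\langle(\Delta_N-\Delta_*)_+\rangle\ge\lambda/32 .$$

Since $p_N\le1/\ell$, we have $S^2\ge\frac12\sum_Np_N(\Delta_N-\Delta_*)^2$. Hence $S\ge\sum_Np_N(\Delta_N-\Delta_*)_+$, and $\langle S\rangle\ge\lambda/32$. Together with $\langle\bar\Delta\rangle=(1+o(1))/C$, this completes the proof of Eq. (9).

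In conclusion, the discreteness of charge prevents the capacitance of a classical two-dimensional island from self-averaging at any power-law rate, however the electrons rearrange. For grains this follows from the sharp inequality (4). For the Efros model it holds with any bounded site energies and along the spectrum of one sample. We have not removed the logarithm for the $1/r$ law, bounded $\delta$ from above, or determined the limiting distribution. Nor have we treated the Efros model with a strictly uniform background, where Eq. (9) gives no bound on $\delta$.

---

[1] U. Sivan *et al.*, Phys. Rev. Lett. **77**, 1123 (1996).

[2] R. Berkovits and B. L. Altshuler, Phys. Rev. B **55**, 5297 (1997).

[3] A. A. Koulakov, F. G. Pikus and B. I. Shklovskii, Phys. Rev. B **55**, 9223 (1997); cond-mat/9612236.

[4] A. L. Efros, J. Phys. C **9**, 2021 (1976).

[5] M. Lee, G. S. Jeon and M. Y. Choi, cond-mat/0206439.

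[6] Y. Avishai, D. Berend and R. Berkovits, cond-mat/9909191.

[7] S. Di Marino, M. Lewin and L. Nenna, arXiv:2409.08632.

[8] J. Zhang and B. I. Shklovskii, Phys. Rev. B **70**, 115317 (2004); cond-mat/0403703.

[9] J. Wehr and M. Aizenman, J. Stat. Phys. **60**, 287 (1990); S. Chatterjee, Ann. Probab. **47**, 2140 (2019).

[10] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[11] F. H. Read, J. Comput. Phys. **133**, 1 (1997); COMPEL **23**, 572 (2004).

[12] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[13] R. Erdahl and V. Grishukhin, arXiv:1501.01212, Lemma 2.

[14] C. Fefferman and R. de la Llave, Rev. Mat. Iberoamericana **2**, 119 (1986).

[15] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[16] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, Berlin, 1972).
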